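\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\MP}{M_{\mathbb P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Weighted bounds along the primes]{Optimal weighted bounds for the maximal function along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact dependence on the $A_p$ constant of the weighted norm of the maximal function along the primes. Over the weights on $\Z$ with $[w]_{A_p}\le Q$, its largest norm on $L^p(w)$ is comparable to
\[
Q^{\frac{2}{p-1}}\quad\text{if } 1<p\le2,
\qquad\qquad
Q^{\frac{p}{p-1}}(\log Q)^{-\frac1p}\quad\text{if } 2<p<\infty .
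\]
Thus the optimal bound is not a power when $p>2$. We also obtain the optimal weak type bound for every $p$, and a Coifman--Fefferman type inequality. All the results are unconditional. The upper bounds come from sieve methods, and the lower bounds from a weight construction that applies to any operator.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Introduction}
Once an operator is known to be bounded for all Muckenhoupt weights, the next question is how its norm grows with the constant of the weight. The answer is known for the Hardy--Littlewood maximal function \cite{Buckley} and for Calder\'on--Zygmund operators \cite{Hytonen}. Much less is known for discrete operators of arithmetic origin.

We work on $\Z$ with counting measure. For a finite interval $I\subset\Z$ we write $\av f_I=|I|^{-1}\sum_If$, and we put $Mf(x)=\sup_{I\ni x}\av{|f|}_I$ and $M^2=M\circ M$. A weight $w:\Z\to(0,\infty)$ belongs to $A_p$, $1<p<\infty$, if
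\[
[w]_{A_p}:=\sup_I\,\av w_I\av{\sigma}_I^{p-1}<\infty,\qquad \sigma=w^{1-p'}.
\]
The model estimates, due to Muckenhoupt \cite{Muckenhoupt} and Buckley \cite{Buckley}, are
\begin{equation}\label{eq:buckley}
\|M\|_{L^p(w)\to L^{p,\infty}(w)}\le C[w]_{A_p}^{\frac1p},\qquad
\|M\|_{L^p(w)}\le C[w]_{A_p}^{\frac1{p-1}},
\end{equation}
and both powers are optimal.

The letter $\ell$ will always denote a prime, and $\pi(N)$ is the number of primes up to $N$. The maximal function along the primes is
\[
\MP f=\sup_{N\ge2}T_N|f|,\qquad T_Nf(x)=\frac1{\pi(N)}\sum_{\ell\le N}f(x-\ell).
\]
It was studied by Bourgain \cite{Bourgain} and by Wierdl \cite{Wierdl}, who proved that it is bounded on $L^p(\Z)$ for all $p>1$. Estimates near $L^1$ were obtained by Trojan \cite{Trojan}.

The first weighted result is due to Han, Krause, Lacey and Yang \cite{HKLY}. They showed that $\MP$ is bounded on $L^p(w)$ for every $w\in A_p$, and they remarked that the quantitative estimates would not match those of $M$. Lacey, Mousavi and Rahimi \cite{LMR} then proved an endpoint sparse bound for indicator functions, with two logarithmic factors in general and only one under the Generalized Riemann Hypothesis. They noted that such a bound yields quantitative weighted inequalities. As far as we know, the optimal dependence on $[w]_{A_p}$ has not been determined for any $p$, even conditionally.

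\subsection{Main results}
The purpose of this article is to determine it for all $p$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $Q\ge2$. With constants depending only on $p$,
\begin{equation}\label{eq:strong}
\sup_{[w]_{A_p}\le Q}\|\MP\|_{L^p(w)}\approx
\begin{cases}
Q^{\frac2{p-1}}, & 1<p\le2,\\[3pt]
Q^{\frac p{p-1}}(\log Q)^{-\frac1p}, & 2<p<\infty,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:weak}
\sup_{[w]_{A_p}\le Q}\|\MP\|_{L^p(w)\to L^{p,\infty}(w)}\approx Q^{\frac1p+\max\{1,\frac1{p-1}\}}.
\end{equation}
\end{theorem}

In particular, the optimal $A_2$ bound is quadratic. In contrast with \eqref{eq:buckley}, the optimal exponent is greater than $1$ for every $p$, although $\MP$ is a contraction on $L^\infty$. The logarithm in \eqref{eq:strong} has an arithmetic origin. The extremal configuration for $p>2$ requires many shifts of one integer to be simultaneously prime, and each such condition has probability about $1/Q$.

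The upper bounds of power type follow from our second result. Here $[w]_{A_\infty}$ is the Fujii--Wilson constant (see \cite{HP}) of $w$, regarded as a step function on $\mathbb R$.

\begin{theorem}\label{thm:CF}
Let $0<p<\infty$ and $w\in A_\infty$. Then
\begin{equation}\label{eq:CF}
\|\MP f\|_{L^p(w)}\le C\Big([w]_{A_\infty}\|Mf\|_{L^p(w)}+\|M^2f\|_{L^p(w)}\Big).
\end{equation}
The same inequality holds with $L^{p,\infty}(w)$ in place of $L^p(w)$ throughout.
\end{theorem}

We use no information on the zeros of $L$-functions, and no conjecture on prime tuples.

\subsection{Outline and conventions}
In Section \ref{sec:lower} we prove the lower bounds. In Section \ref{sec:CF} we construct a sieve majorant for the averages and prove Theorem \ref{thm:CF}. This gives every upper bound in Theorem \ref{thm:main} except for the logarithmic gain, which is the subject of Section \ref{sec:log}.

The constants $C,c>0$ depend at most on $p$. Besides \eqref{eq:buckley}, we use three known facts about weights and maximal functions. First, $1\le[w]_{A_\infty}\le C[w]_{A_p}$, and the sharp reverse H\"older inequality of \cite{HP} gives
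\begin{equation}\label{eq:RH}
w(E)\le 2\,(|E|/|I|)^{c/[w]_{A_\infty}}\,w(I),\qquad E\subset I .
\end{equation}
Second, the Coifman--Rochberg lemma \cite{CR} states that
\begin{equation}\label{eq:CR}
M\big((Mg)^\delta\big)\le\frac C{1-\delta}(Mg)^\delta,\qquad 0<\delta<1 .
\end{equation}
Third, we have Stein's inequality \cite{Stein}: if $f\ge0$ and $s\ge\av f_I$, $s>0$, then
\begin{equation}\label{eq:stein}
\av{f\log^+(f/s)}_I\le2\av{Mf}_I .
\end{equation}
These facts pass from $\mathbb R$ to $\Z$, either through step functions or with the same proofs. We also use freely the prime number theorem, Mertens' estimates and the bound $\prod_{\ell\le z}\ell\le4^z$.

\section{Proof of Theorem \ref{thm:main}: the lower bounds}\label{sec:lower}

Lower bounds for weighted norms can be deduced from unweighted information, by attaching to the functions involved $A_1$ weights with controlled constants. This was done systematically by Luque, P\'erez and Rela \cite{LPR}, starting from the growth of the unweighted $L^r$ norms. We need a variant which also records \emph{where} the output of the operator is large. It uses two $A_1$ weights, placed so that their constants add instead of multiplying.

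\begin{proposition}\label{prop:lower}
Let $a,b\ge2$, let $L\ge1$ be an integer, and put $B_j=(2^jL,2^{j+1}L]$. Let $\mathcal J$ be a nonempty set of integers in $[2,2a]$. Suppose that the sets $F\subset[-L,L]$ and $G_j\subset B_j$, $j\in\mathcal J$, satisfy $|F|\ge e^{-a}L$ and $|G_j|\ge e^{-b}|B_j|$. Let $T$ be any operator such that
\[
|T\one_F|\ge t\,|F|/|B_j|\quad\text{on }G_j,\qquad j\in\mathcal J .
\]
Then there is a weight $w$ with $[w]_{A_p}\le C(a^{p-1}+b)$ such that
\[
\|T\|_{L^p(w)}\ge c\,t\,a^{1/p'}|\mathcal J|^{1/p},\qquad
\|T\|_{L^p(w)\to L^{p,\infty}(w)}\ge c\,t\,a^{1/p'} .
\]
\end{proposition}

\begin{proof}
Put $g=\sum_{j\in\mathcal J}\frac{|B_j|}{|G_j|}\one_{G_j}$ and define
\[
u=1+g+\tfrac1b(Mg)^{1-\frac1b},\qquad
v=\one_F+\tfrac1a(M\one_F)^{1-\frac1a},\qquad w=u\,v^{1-p}.
\]
These functions have the following properties.

\smallskip
(A) \ $Mu\le Cb\,u$ and $Mv\le Ca\,v$.

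(B) \ $Mu\le C$ on $[-2L,2L]$.

(C) \ $v(x)\approx a^{-1}(|F|/|x|)^{1-1/a}$ for $|x|>2L$.
\smallskip

Indeed, $Mg\le e^b$, so that $Mg\le e(Mg)^{1-1/b}$. Then \eqref{eq:CR} gives $Mu\le1+C(Mg)^{1-1/b}$, and in the same way $Mv\le C(M\one_F)^{1-1/a}$. This proves (A). Since $g$ has mass $|B_j|$ on $B_j$ and $j\ge2$, we have $Mg\le4$ on $[-2L,2L]$, and (B) follows. Property (C) holds because $M\one_F(x)\approx|F|/|x|$ for $|x|>2L$.

To estimate $[w]_{A_p}$, fix an interval $I$. If $\operatorname{dist}(I,0)>\max\{2L,|I|\}$, then $v$ is comparable to a constant on $I$ by (C). Hence, by (A),
\[
\av w_I\av\sigma_I^{p-1}\le C\av u_I\big(\min_Iu\big)^{-1}\le Cb .
\]
Otherwise $\av u_I\le C$ by (B). Since $\sigma=u^{1-p'}v\le v$, property (A) now gives
\[
\av w_I\av\sigma_I^{p-1}\le C\big(\min_Iv\big)^{1-p}\av v_I^{p-1}\le Ca^{p-1}.
\]

Finally, we test on $\one_F$. On $F$ we have $u\le C$ and $v\ge1$, so $w(F)\le C|F|$. On $G_j$ we have $u\ge|B_j|/|G_j|$. There we also have $|F|/|x|\ge e^{-Ca}$, so that $v\le C|F|/(a|B_j|)$ by (C). Therefore
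\[
\Big(\frac{t|F|}{|B_j|}\Big)^pw(G_j)\ge c\,t^pa^{p-1}|F|\ge c\,t^pa^{p-1}w(F).
\]
A single $j$ gives the weak type bound, and the sum over $j$ gives the strong one.
\end{proof}

We apply the proposition twice, with $a=Q^{1/(p-1)}$. In both cases we obtain $[w]_{A_p}\le CQ$. This suffices, since $Q$ can be rescaled and bounded values of $Q$ are covered by $w=1$. So we assume that $Q$ is large.

\subsection{The case $p\le2$}
Take $L=1$, $F=\{0\}$ and $\mathcal J=[a/2,a]\cap\Z$, and let $G_j$ be the set of primes in $B_j$. We may take $b=\log a+C$. On $G_j$ we have $\MP\one_F\ge1/\pi(2^{j+1})\ge ca/|B_j|$, so $t=ca$. The two norms are then at least $ca^2=cQ^{2/(p-1)}$ and $ca^{1+1/p'}=cQ^{1/(p-1)+1/p}$, respectively.

\subsection{The case $p>2$}
Take $L=\lceil e^Q\rceil$, $n=\lfloor a/(2\log Q)\rfloor$ and $\mathcal J=\{2,\dots,n+1\}$. Since $a\le Q$, we have $\log|B_j|\approx Q$ for $j\in\mathcal J$. Choose points $x_j\in B_j$ independently and uniformly at random, and put
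\[
F=\{y\in[1,L]:\ x_j-y\text{ is prime for every }j\in\mathcal J\}.
\]
For fixed $y$, each $x_j-y$ is prime with probability at least $c/Q\ge Q^{-2}$. So the expected size of $F$ is at least $Q^{-2n}L\ge e^{-a}L$, and we fix points for which $|F|\ge e^{-a}L$.

Let $G_j=\{x_j\}$ and $b=CQ$. Then
\[
\MP\one_F(x_j)\ge|F|/\pi(2^{j+1}L)\ge cQ|F|/|B_j|,
\]
so $t=cQ$. The two norms are at least $cQa(\log Q)^{-1/p}$ and $cQ^{1+1/p}$, respectively. As $Qa=Q^{p/(p-1)}$, all the lower bounds in Theorem \ref{thm:main} are proved.

\section{Proof of Theorem \ref{thm:CF}}\label{sec:CF}

From now on $N\ge2$ is a power of $2$, which changes $\MP$ only by a constant factor. Fix a Schwartz function $\psi\ge0$ on $\mathbb R$ such that $\psi\ge1$ on $[0,1]$ and $\widehat\psi$ is supported in $(-\frac12,\frac12)$. Put $\psi_N(n)=N^{-1}\psi(n/N)$, and for $f\ge0$ let
\[
M_Nf(x)=\sup_{I\supset[x-N,x]}\av f_I,\qquad
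M^{(W)}f(x)=\sup_{r\ge0}\frac1{2r+1}\sum_{|m|\le r}f(x-Wm).
\]
Then $\psi_N*f\le CM_Nf$, and $M^{(W)}$ is bounded on $L^2$ uniformly in the integer $W\ge1$.

\subsection{A sieve majorant}
As in \cite{HKLY,LMR}, we look for a main term of size $\log z$ and a remainder that is small in $L^2$. Those papers approximate the primes by the circle method. We majorize them instead, and we leave the primes up to $z$ unsifted. The ingredients are Selberg's enveloping sieve, as in \cite{RR,GT}, and a factorization of multipliers from \cite{MSW}.

\begin{proposition}\label{prop:sieve}
Let $3\le z\le Z$ be integers, let $W=\prod_{z<\ell\le Z}\ell$, and let $h(n)=\frac W{\varphi(W)}\one_{(n,W)=1}$. There is a sublinear operator $\mathcal E_{z,Z}$ with $\|\mathcal E_{z,Z}\|_{L^2}\le CZ^{-1/2}$ such that, for $f\ge0$ and $N\ge\max\{W^4,Z^{20}\}$,
\begin{equation}\label{eq:highlow}
T_Nf\le C\log z\,\big((\psi_Nh)*f+\mathcal E_{z,Z}f\big).
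\end{equation}
If $Z=z$, then $h=1$ and \eqref{eq:highlow} holds for all $N$.
\end{proposition}

\begin{proof}
If $Z=z$ and $N<z^{20}$, then \eqref{eq:highlow} follows from $1/\pi(N)\le C(\log z)/N$. So assume that $N\ge\max\{W^4,Z^{20}\}$.

Put $Z_i=2^iZ$, and define $W_i$ and $h_i$ like $W$ and $h$, with $Z_i$ in place of $Z$. In terms of the Ramanujan sums $c_q(n)=\sum_{(a,q)=1}e^{2\pi ian/q}$,
\begin{equation}\label{eq:h}
h_i=\prod_{z<\ell\le Z_i}\Big(1-\frac{c_\ell}{\ell-1}\Big)=\sum_{q\mid W_i}\frac{\mu(q)}{\varphi(q)}c_q .
\end{equation}
Let $s=s(N)$ be the largest index with $W_s^4\le N$, and let $Y=Z_s$. Since $N<W_{s+1}^4\le4^{8Y}$, we have $Y\ge\max\{Z,\frac1{16}\log_2N\}$. Also $Y\le\sqrt N$. This is clear if $s=0$, and otherwise $Y\le2W_s$ by Bertrand's postulate.

Let $R=N^{1/10}$, and let $\mathcal Q$ be the set of squarefree $q\le R$ with no prime factor up to $Y$. Define
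\[
\Gamma=\sum_{q\in\mathcal Q}\frac1{\varphi(q)},\qquad
\nu=\frac1\Gamma\Big(\sum_{q\in\mathcal Q}\frac{\mu(q)}{\varphi(q)}c_q\Big)^2\ge0 .
\]
The inequality $\sum_{q\le R}\mu^2(q)/\varphi(q)\ge\log R$ implies $\Gamma\ge\log R\prod_{\ell\le Y}(1-1/\ell)$. If $n>\sqrt N$ is prime, then $c_q(n)=\mu(q)$ for all $q\in\mathcal Q$. Hence $\nu(n)=\Gamma$ and
\[
h_s(n)\nu(n)\ge\log R\prod_{\ell\le z}(1-1/\ell)\ge c\,\frac{\log N}{\log z}.
\]
So the kernel of $T_N$ is at most $C(\log z)\psi_Nh_s\nu+S_N$, where $S_N$ is its restriction to the primes up to $\sqrt N$. We write
\[
h_s\nu=h+\sum_{i=1}^sd_i+h_s(\nu-1),\qquad d_i=h_i-h_{i-1}.
\]
Then \eqref{eq:highlow} holds with
\[
\mathcal E_{z,Z}f=\sup_N|S_N*f|+\sum_{i\ge1}\sup_{N\ge W_i^4}|(\psi_Nd_i)*f|+\sup_N|(\psi_Nh_{s(N)}(\nu-1))*f| ,
\]
where all suprema are restricted to the range of $N$ under consideration. The first term has norm at most $\sum_N\|S_N\|_1\le C\sum_{N\ge Z^{20}}N^{-1/3}\le C/Z$.

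We turn to the second term. By \eqref{eq:h}, the function $d_i$ has period $W_i$, and its Fourier coefficients $\gamma_a$ at the frequencies $a/W_i$ satisfy $|\gamma_a|\le1/Z_{i-1}$. Let $\eta$ be a smooth function equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Since $N\ge2W_i$, the multiplier of $\psi_Nd_i$ equals
\[
\Big(\sum_{a\in\Z}\widehat\psi\big(N(\theta-\tfrac a{W_i})\big)\Big)
\Big(\sum_{a\in\Z}\gamma_a\,\eta(W_i\theta-a)\Big).
\]
The second factor does not depend on $N$ and is bounded by $C/Z_{i-1}$. The first is the multiplier of $W_i\one_{W_i\Z}\psi_N$, and convolution with this kernel is dominated by $CM^{(W_i)}$. Thus the second term has norm at most $C\sum_i1/Z_{i-1}\le C/Z$.

For the third term we need the Fourier coefficients of $\nu$. The constant one is $\Gamma^{-1}\sum_{q\in\mathcal Q}\varphi(q)/\varphi(q)^2=1$. Any other frequency $\xi$ has a squarefree denominator $r\le R^2$, all of whose prime factors exceed $Y$. Consider the representations $\xi=\xi_1+\xi_2$ modulo $1$ that arise on expanding the square, and split them by the Chinese remainder theorem.

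The components of $\xi_1$ and $\xi_2$ with denominator coprime to $r$ are opposite. Their total contribution is at most $\sum_{m\in\mathcal Q}\varphi(m)/\varphi(m)^2=\Gamma$. Each $\ell\mid r$ contributes a factor of at most
\[
\frac2{\ell-1}+\frac{\ell-2}{(\ell-1)^2}\le\frac3Y\le1 .
\]
So all the coefficients of $\nu-1$ are bounded by $3/Y$. By \eqref{eq:h} and the coprimality of the denominators, the same is true for $h_s(\nu-1)$.

The frequencies of $h_s(\nu-1)$ have denominators at most $W_sR^2\le\sqrt N$, so they are $1/N$-separated. Hence the multiplier of $\psi_Nh_s(\nu-1)$ is bounded by $C/Y$. Replacing the supremum over $N=2^j$ by a square sum, we find that the square of the norm of the third term is at most $C\sum_{j\ge1}\max\{Z,j/16\}^{-2}\le C/Z$.
\end{proof}

\subsection{Exponential decay}
We now apply the majorant with a different value of $z$ at each height of the function.

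\begin{lemma}\label{lem:A}
Let $g\ge0$ be supported in an interval $P$, and let $t\ge1$. Outside a set of at most $Ce^{-t}|P|$ points, we have for all $N$
\[
T_Ng\le C\big(1+M_N(tg+g\log^+g)\big).
\]
\end{lemma}

\begin{proof}
Put $t_m=2^mt$ and $z_m=\lceil e^{4t_m}\rceil$. Write $g=\sum_{m\ge0}g_m$, where $g_0=g\one_{\{g\le e^t\}}$ and $g_m=g\one_{\{e^{t_m/2}<g\le e^{t_m}\}}$ for $m\ge1$. By Chebyshev's inequality, the union of the sets $\{\mathcal E_{z_m,z_m}g_m>t_m^{-2}\}$ has size at most
\[
C\sum_mt_m^4e^{-4t_m}e^{2t_m}|P|\le Ce^{-t}|P|.
\]
Outside this union, \eqref{eq:highlow} gives $T_Ng\le C\sum_mt_m(\psi_N*g_m+t_m^{-2})$. To finish, note that $\sum_mt_mg_m\le tg+2g\log^+g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CF}]
By monotone convergence we may assume that $f\ge0$ is finitely supported and not zero. Choose $N(x)$ so that $Tf(x):=T_{N(x)}f(x)\ge c\,\MP f(x)$, and put
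\[
E_k=\{x:\ 2^k<M_{N(x)}f(x)\le2^{k+1}\},\qquad\Omega_k=\{Mf>2^k\},\qquad k\in\Z .
\]
The sets $E_k$ form a partition of $\Z$. If $x\in E_k$, then $[x-N(x),x]$ lies in one of the maximal intervals $P$ of $\Omega_k$. In particular,
\begin{equation}\label{eq:local}
N(x)\le|P|\qquad\text{and}\qquad Tf(x)=T_{N(x)}(f\one_P)(x).
\end{equation}
Moreover, \eqref{eq:stein} with $s=2^{k+1}$ shows that
\begin{equation}\label{eq:LlogL}
M_{N(x)}\big(f\log^+(2^{-k}f)\big)(x)\le CM^2f(x),\qquad x\in E_k .
\end{equation}

Apply Lemma \ref{lem:A} to $g=2^{-k}f\one_P$. For an absolute constant $C_0$, the function $\rho=(Tf-C_0M^2f)_+$ satisfies
\[
|\{x\in E_k\cap P:\ \rho(x)>C_0t2^k\}|\le Ce^{-t}|P|,\qquad t\ge1 .
\]
Let $\tau=[w]_{A_\infty}$. Using \eqref{eq:RH} on each $P$, we get
\begin{equation}\label{eq:tail}
w\{x\in E_k:\ \rho(x)>\lambda\}\le Ce^{-c\lambda/(\tau2^k)}w(\Omega_k),\qquad\lambda>0 .
\end{equation}
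Integration in $\lambda$ gives, for every $r>0$,
\begin{equation}\label{eq:moments}
\sum_{E_k}\rho^rw\le C_r(\tau2^k)^rw(\Omega_k).
\end{equation}
Now take $r=p$ and sum over $k$. Since
\begin{equation}\label{eq:layer}
\sum_k2^{kp}w(\Omega_k)\le C\|Mf\|^p_{L^p(w)},
\end{equation}
we obtain \eqref{eq:CF}.

For the weak type version, choose $k_0$ with $2^{k_0}\approx\lambda/\tau$. The sets $E_k$ with $k\ge k_0$ lie in $\Omega_{k_0}$, so \eqref{eq:tail} gives
\[
w\{\rho>\lambda\}\le C\sum_{j\ge0}e^{-c2^j}w(\Omega_{k_0-j})\le C(\tau/\lambda)^p\|Mf\|^p_{L^{p,\infty}(w)} .\qedhere
\]
\end{proof}

If $[w]_{A_p}\le Q$, then Theorem \ref{thm:CF} and \eqref{eq:buckley} give
\begin{equation}\label{eq:power}
\begin{aligned}
\|\MP\|_{L^p(w)}&\le CQ^{\frac1{p-1}}\big(Q+Q^{\frac1{p-1}}\big),\\
\|\MP\|_{L^p(w)\to L^{p,\infty}(w)}&\le CQ^{\frac1p}\big(Q+Q^{\frac1{p-1}}\big).
\end{aligned}
\end{equation}
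This completes the proof of \eqref{eq:weak}, and of \eqref{eq:strong} for $p\le2$.

\subsection{Two further consequences}

\subsubsection{A mixed bound}
It is shown in \cite{HP} that $\|M\|_{L^p(w)}\le C([w]_{A_p}[\sigma]_{A_\infty})^{1/p}$. By \cite[Theorem 4.2]{LPR}, the operator $M_{L\log L}$, which is comparable to $M^2$, obeys the same bound with one more factor $[\sigma]_{A_\infty}$. Thus \eqref{eq:CF} yields
\[
\|\MP\|_{L^p(w)}\le C\big([w]_{A_p}[\sigma]_{A_\infty}\big)^{\frac1p}\big([w]_{A_\infty}+[\sigma]_{A_\infty}\big).
\]

\subsubsection{The improving inequality}
Let $F$ and $G$ be nonempty subsets of an interval of length $N$. Applying \eqref{eq:highlow} with $Z=z=\lceil3N^2/(|F||G|)\rceil$, we obtain
\[
\sum_GT_N\one_F\le C\,\frac{|F||G|}N\log\frac{3N^2}{|F||G|}.
\]
This is the single scale estimate proved in \cite{LMR} under the Generalized Riemann Hypothesis.

\section{The logarithmic gain for $p>2$}\label{sec:log}

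It remains to improve the first bound in \eqref{eq:power} by a factor $(\log Q)^{1/p}$ when $p>2$. We will see that only the scales with $\log N$ close to $Q$ matter, and that the primality conditions at these scales are almost independent. Both facts come from an upper bound sieve for $n$-tuples which is uniform in $n$.

\subsection{Sifted tuples}
Let $\chi_R$ be the indicator function of the integers with no prime factor in $(3,R]$.

\begin{lemma}\label{lem:tuple}
Let $J$ be an interval, $4\le R\le|J|$, $x_1,\dots,x_n\in\Z$ and $z_0\ge\max\{3,n\}$. Let $\omega(\ell)$ be the number of classes modulo $\ell$ occupied by the points $x_i$. Then
\[
\Big\langle\prod_{i=1}^n\chi_R(x_i-\cdot)\Big\rangle_J\le4\Big(\frac{Cn\log z_0}{\log R}\Big)^n\exp\Big(\sum_{z_0<\ell\le R}\frac{n-\omega(\ell)}\ell\Big).
\]
\end{lemma}

\begin{proof}
Let $z=R^{1/(12n)}$. If $z\le z_0$, the bound is trivial. Otherwise we sift by the primes in $(z_0,z]$. By the large sieve \cite[Chapter 7]{IK}, the left side is at most $2/\Sigma$, where
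\[
\Sigma=\sum_{q\le|J|^{1/2}}\ \prod_{\ell\mid q}\frac{\omega(\ell)}{\ell-\omega(\ell)}
\]
and $q$ runs over the squarefree products of these primes.

Form such a product at random, including each $\ell$ independently with probability $\omega(\ell)/\ell$. Then $\Pr(q\le|J|^{1/2})=V\Sigma$, where $V=\prod_{z_0<\ell\le z}(1-\omega(\ell)/\ell)$. The expectation of $\log q$ is at most
\[
n\sum_{\ell\le z}\frac{\log\ell}\ell\le3n\log z\le\tfrac14\log|J| ,
\]
so $V\Sigma\ge\frac12$ by Markov's inequality. The left side is therefore at most $4V\le4\exp(-\sum_{z_0<\ell\le z}\omega(\ell)/\ell)$, and we conclude by Mertens' estimate.
\end{proof}

\subsection{Large scales}
For bounded functions and large scales, the factor $t$ in Lemma \ref{lem:A} can be reduced.

\begin{lemma}\label{lem:B}
Let $t$ be sufficiently large and $1\le b\le t$. Let $0\le g\le e^b$ be supported in an interval $P$. Outside a set of at most $Ce^{-t}|P|$ points, we have
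\[
T_Ng\le Cb\log t\,(1+M_Ng)\qquad\text{whenever }e^{10t}\le N\le|P| .
\]
\end{lemma}

\begin{proof}
We begin with a single scale. For an integer $K$ with $e^{10t}\le K\le|P|$, and for $4\le R\le K$, put
\[
B_{K,R}\,g(x)=\frac{\log R}K\sum_{m=1}^K\chi_R(m)g(x-m).
\]
We claim that, for a large absolute constant $C_1$,
\begin{equation}\label{eq:single}
B_{K,R}\,g(x)\le C_1b\log t\,\big(1+\av g_{[x-2K,x+2K]}\big)
\end{equation}
outside a set of at most $3e^{-5t}|P|$ points. The support of $B_{K,R}\,g$ is covered by at most $3|P|/K$ intervals $I$ of length $K$. So it suffices to show that the set $G$ of points of $I$ at which \eqref{eq:single} fails satisfies $|G|\le e^{-5t}K$.

Suppose that $|G|>e^{-5t}K$, so that $|G|\ge\sqrt K$. Let $J=I\cup(I-K)$, let $n=\lceil b\rceil\le2t$, and put
\[
X=\frac{\log R}{|G|}\sum_{x\in G}\chi_R(x-\cdot).
\]
Given $x_1,x_2,\ldots\in G$, let $D_i(x)$ be the sum of $1/\ell$ over the primes $\ell\in(t^2,R]$ that divide $\prod_{j<i}(x-x_j)$. Lemma \ref{lem:tuple} with $z_0=t^2$ gives
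\begin{equation}\label{eq:Xn}
\av{X^n}_J\le4(Cn\log t)^n\,\frac1{|G|^n}\sum_{x_1,\dots,x_n\in G}\ \prod_{i=1}^ne^{D_i(x_i)} .
\end{equation}
We show that the average of $e^{D_i}$ over $G$ is at most $C$, uniformly in $x_1,\dots,x_{i-1}$. Write $D_i=D'+D''$, where $D'$ collects the primes $\ell\le\frac12\log K$.

The function $D'$ has period at most $K$. By the Chinese remainder theorem,
\[
\av{e^{tD'}}_I\le2\prod_{\ell>t^2}\Big(1+\frac n\ell(e^{t/\ell}-1)\Big)\le C .
\]
By H\"older's inequality, the average of $e^{D'}$ over $G$ is at most $(Ce^{5t})^{1/t}\le C$.

Next, suppose that $x$ is different from all the $x_j$ with $j<i$. Then $\prod_{j<i}(x-x_j)$ has at most $2n\log K$ prime factors. Those exceeding $n\log K$ contribute at most $2$ to $D''(x)$. The others lie between $\frac12\log K$ and $(\log K)^2$, so they contribute at most $C$. At the remaining points $x=x_j$ we use $e^{D_i}\le C\log K$. These points add at most $Cn\log K/|G|\le C$ to the average.

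Summing in \eqref{eq:Xn} over $x_n,\dots,x_1$ in turn, we obtain $\av{X^n}_J^{1/n}\le Cb\log t$. Since $g\le e^b\le e^n$, H\"older's inequality gives
\[
\frac1{|G|}\sum_GB_{K,R}\,g\le2\av{gX}_J\le Cb\log t\,(1+\av g_J).
\]
For $x\in I$ we have $\av g_J\le3\av g_{[x-2K,x+2K]}$. So this contradicts the definition of $G$ if $C_1$ is large, and the claim is proved.

We now pass to all scales. Put $Z=\lceil e^{3t}\rceil$, $W=\prod_{3<\ell\le Z}\ell$ and $N_1=\max\{W^4,Z^{20}\}$. For $N\ge e^{10t}$, the primes up to $\sqrt N$ contribute at most $C$ to $T_Ng$. Thus
\[
T_Ng\le C+CB_{N,\sqrt N}\,g .
\]
There are at most $Ce^{3t}$ dyadic scales below $N_1$. So \eqref{eq:single} handles all of them outside a set of size $Ce^{-2t}|P|$.

For $N_1\le N\le|P|$ we use Proposition \ref{prop:sieve} with $z=3$. The set $\{\mathcal E_{3,Z}\,g>1\}$ has size at most $CZ^{-1}e^{2b}|P|\le Ce^{-t}|P|$, and we discard it. In the main term, the function $h\le C(\log Z)\chi_Z$ has period $W$. Cutting $\Z$ into blocks of length $W$, we get
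\[
(\psi_Nh)*g(x)\le C\sum_{m\in\Z}\frac WN\Big(1+\frac{W|m|}N\Big)^{-2}B_{W,Z}\,g(x-Wm).
\]
Since $t$ is large, $W\ge\max\{Z,e^{10t}\}$. Let $G'$ be the exceptional set in \eqref{eq:single} for $K=W$ and $R=Z$. Using \eqref{eq:single} off $G'$, and $B_{W,Z}\,g\le e^b\log Z$ on $G'$, we find
\[
(\psi_Nh)*g\le Cb\log t\,(1+M_Ng)+Cte^tM^{(W)}\one_{G'} .
\]
By the $L^2$ bound for $M^{(W)}$, the last term is at most $1$ outside a set of size $Ct^2e^{2t}|G'|\le Ce^{-t}|P|$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Let $p>2$ and $[w]_{A_p}\le Q$, and put $a=Q^{1/(p-1)}$. Fix $\varepsilon=\varepsilon(p)>0$ such that
\begin{equation}\label{eq:eps}
a\le Q^{1-(p+4)\varepsilon}.
\end{equation}
By \eqref{eq:power} we may assume that $Q$ is large. We keep the notation of the proof of Theorem \ref{thm:CF}, and we normalize $\|f\|_{L^p(w)}=1$. By \eqref{eq:buckley},
\[
\|Mf\|_{L^p(w)}\le Ca,\qquad\|M^2f\|_{L^p(w)}\le Ca^2 .
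\]
We have to prove that
\begin{equation}\label{eq:goal}
\sum_x(Tf(x))^pw(x)\le C\,\frac{(Qa)^p}{\log Q}.
\end{equation}
Put $b=Q^{1-\varepsilon}$ and $t=Q^{1+\varepsilon}$. We split the sum according to the size of $N=N(x)$.

\medskip
\emph{The points with $\log N<b$.} Here $Tf\le CbMf$, which is more than enough.

\medskip
\emph{The points with $\log N\ge10t$.} For each maximal interval $P$ of $\Omega_k$, let $g=2^{-k}f\one_P$. Apply Lemma \ref{lem:B} to $g\one_{\{g\le e^b\}}$ and Lemma \ref{lem:A} to $g\one_{\{g>e^b\}}$. The latter function is at most $b^{-1}g\log^+g$. By \eqref{eq:local} and \eqref{eq:LlogL}, at the points of $E_k$ under consideration we have
\[
Tf\le Cb\log t\,Mf+C(t/b)M^2f ,
\]
except on a set $\mathcal Z_k\subset E_k$ with $|\mathcal Z_k\cap P|\le Ce^{-t}|P|$ for every $P$. By \eqref{eq:eps}, the right side has norm at most $CQ^{1-\varepsilon/2}a$ in $L^p(w)$.

On $\mathcal Z_k$ we use $Tf\le C_0M^2f+\rho$, and only $\rho$ remains to be estimated. From \eqref{eq:RH} we get $w(\mathcal Z_k)\le Ce^{-cQ^\varepsilon}w(\Omega_k)$. The Cauchy--Schwarz inequality, \eqref{eq:moments} with $r=2p$, and \eqref{eq:layer} then give
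\[
\sum_k\sum_{\mathcal Z_k}\rho^pw\le Ce^{-cQ^\varepsilon}Q^p\sum_k2^{kp}w(\Omega_k)\le Ce^{-cQ^\varepsilon}(Qa)^p .
\]
So these points also satisfy \eqref{eq:goal}.

\medskip
\emph{The points with $b\le\log N<10t$.} From now on $x$ runs over these points only. Let $L$ be the least power of $2$ with $\log L\ge b$. Put $\chi=\chi_{\sqrt L}$ and $I_x=[x-2N,x+N]$. Separating the primes up to $\sqrt N$, we have
\[
Tf(x)\le CMf(x)+CT'f(x),\qquad T'f(x)=\frac{\log N}N\sum_{m=1}^N\chi(m)f(x-m).
\]
So it is enough to consider $T'$.

Partition $\Z$ into intervals $J$ of length $L$. If $J$ meets $[x-N,x-1]$, then $J\subset I_x$. Since $T'f(x)\le C(\log N)\av f_{I_x}$, it follows that
\begin{equation}\label{eq:dual}
\sum_x(T'f(x))^pw(x)\le C\sum_J\sum_{y\in J}f(y)X_J(y),
\end{equation}
where
\[
X_J(y)=\sum_{x:\,J\subset I_x}\beta(x)\chi(x-y),\qquad
\beta(x)=(\log N)^p\av f_{I_x}^{p-1}\frac{w(x)}N .
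\]

We first bound the coefficients one at a time. By \eqref{eq:RH} we have $w(x)\le2N^{-c/Q}w(I_x)$, and clearly $(\log N)^pN^{-c/Q}\le CQ^p$. Let
\[
U(y)=\sup_{I\ni y}\frac1{\sigma(I)}\sum_If .
\]
This is the maximal function of $f/\sigma$ with respect to the measure $\sigma$. In one dimension that operator is bounded on $L^p(\sigma)$ uniformly in $\sigma$, so $\|U\|_{L^p(\sigma)}\le C$. For $J\subset I_x$, the $A_p$ condition gives
\[
\beta(x)\le CQ^p\av f_{I_x}^{p-1}\av w_{I_x}\le CQ^{p+1}\min_JU^{p-1}=:H_J .
\]
Put $\mu_J=\sum_{x:\,J\subset I_x}\beta(x)$ and $\widetilde H_J=H_J+Q^{3\varepsilon-1}\mu_J$. We claim that
\begin{equation}\label{eq:exp}
\big\langle\exp\big(\varepsilon\log Q\cdot X_J/\widetilde H_J\big)\big\rangle_J\le2 .
\end{equation}

Let $x_1,\dots,x_n$ be distinct points occurring in $X_J$. Their differences are at most $3e^{10t}$, so each difference has at most $Q^2$ prime factors. If $n\le Q$, it follows that $\sum_\ell(n-\omega(\ell))\le Q^4$. Lemma \ref{lem:tuple} with $z_0=Q^4$ and $R=\sqrt L$ then gives
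\[
\Big\langle\prod_{i=1}^n\chi(x_i-\cdot)\Big\rangle_J\le\big(CnQ^{\varepsilon-1}\log Q\big)^n .
\]
For $n>Q$ this inequality is trivial. By convexity, $Q^{\varepsilon s}\le1+Q^\varepsilon s$ for $0\le s\le1$. So the exponential in \eqref{eq:exp} is at most
\[
\prod_{x:\,J\subset I_x}\Big(1+Q^\varepsilon\frac{\beta(x)}{\widetilde H_J}\chi(x-\cdot)\Big).
\]
Expanding the product and using $\mu_J/\widetilde H_J\le Q^{1-3\varepsilon}$, we bound its average over $J$ by
\[
1+\sum_{n\ge1}\frac{Q^{(1-2\varepsilon)n}}{n!}\big(CnQ^{\varepsilon-1}\log Q\big)^n
\le1+\sum_{n\ge1}(CQ^{-\varepsilon}\log Q)^n\le2 .
\]
This proves \eqref{eq:exp}.

Now use the inequality $rs\le r\log^+r+e^s$, with $r=f/\av f_J$ and with $s$ equal to the exponent in \eqref{eq:exp}. Together with \eqref{eq:stein}, it gives
\[
\sum_JfX_J\le\frac C{\log Q}\big(H_J+Q^{3\varepsilon-1}\mu_J\big)\sum_JMf
\]
for each fixed $J$. It remains to add these estimates. For the terms with $H_J$, H\"older's inequality gives
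\[
\sum_JH_J\sum_{y\in J}Mf(y)\le CQ^{p+1}\|Mf\|_{L^p(w)}\|U\|_{L^p(\sigma)}^{p-1}\le CQ^{p+1}a=C(Qa)^p .
\]
For the terms with $\mu_J$ we have
\[
\sum_J\mu_J\sum_{y\in J}Mf(y)\le\sum_x\beta(x)\sum_{y\in I_x}Mf(y)\le Ct^p\sum_x(Mf)^{p-1}(M^2f)\,w\le Ct^pa^{p+1},
\]
and $Q^{3\varepsilon-1}t^pa^{p+1}\le(Qa)^p$ by \eqref{eq:eps}. In view of \eqref{eq:dual}, this proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\end{document}
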